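# A short proof that Constrained Level Planarity is FPT in the vertex cover number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klemz and Sieper proved that Constrained Level Planarity can be solved in time $2^{O(k^2\log k)}n^{O(1)}$ on $n$-vertex graphs with vertex cover number $k$. We give a short, self-contained proof that also improves the bound to $2^{O(k\log k)}n^{O(1)}$. We draw vertices as horizontal bars and edges as vertical segments, and round all $x$-coordinates to $O(k)$ columns. A parity rule makes the rounding reversible. A rounded picture is then found as a path in a layered digraph with one layer for each gap between levels.

## 1. Introduction

An instance of **Constrained Level Planarity** (CLP) consists of

- a simple graph $G=(V,E)$ with $n$ vertices;
- a *level* $\gamma(v)\in\mathbb R$ for each vertex $v$, such that adjacent vertices have different levels;
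- a strict partial order $\prec$ on $V$ that compares only vertices of the same level.

A *drawing* places the vertices at distinct points, with $v$ at height $\gamma(v)$ and with $u$ to the left of $v$ whenever $u\prec v$. Each edge is a strictly $y$-monotone curve that contains no vertex other than its ends, and two edges meet only at a common end. The task is to find a drawing or report that none exists. (Edges are often directed upwards, which adds no information.)

**Previous results.** Without the constraints $\prec$, the problem is solvable in linear time [7]. With them it is NP-hard, as shown by Brückner and Rutter [2] and by Klemz and Rote [8]. It remains NP-hard for bounded treedepth and bounded feedback vertex set number; see [9].

Klemz and Sieper [9] proved that CLP is fixed-parameter tractable in the vertex cover number $k$, with running time $2^{O(k^2\log k)}n^{O(1)}$. To my knowledge, theirs is the only previous proof and the best previous bound.

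**What is new.** We give a simpler proof of their theorem, with a better running time. Let $N$ be the total number of vertices, edges and pairs in $\prec$.

> **Theorem.** There is a deterministic algorithm that, given a CLP instance with vertex cover number $k$, constructs a drawing or correctly reports that none exists in time $2^{O(k\log k)}n^{O(1)}$. Once the levels are sorted, it takes $2^{O(k\log k)}\cdot N$ steps.

The proof in [9] augments a hypothetical drawing, normalizes it so that a small core can be guessed, and inserts some of the degree-two vertices by an exchange argument. It then places the remaining vertices using a cell decomposition, channels, traversal sequences and insertion sequences.

We need none of these constructions. The new ingredient is a characterization of yes-instances by *sketches* with $O(k)$ columns (Lemmas 2 and 3). Its proof only compares coordinates. It involves no faces and no use of Euler's formula.

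**Credit.** Lemma 1 is a form of the classical correspondence between planar drawings and bar visibility representations [10, 11]. See [4] for vertically aligned paths and [1] for preserving heights. The left-to-right ordering of curves in its proof goes back to [6] and is also used in [8, 9].

Two ideas in Section 5 have counterparts in [9]: only $O(k)$ vertices per level need brute force, and the others can be placed greedily. Dynamic programming has recently been applied to related clustered and upward drawing problems in [5] and [3]. No result of any cited paper is used below.

## 2. Bars

After sorting the levels and reparametrizing the $y$-axis, we may assume that the levels are $1,\dots,h$, where $h\le n$.

Let $C$ be the set of ends of a maximal matching. This is a vertex cover of at most twice the minimum size, and it contains no isolated vertex. The factor two does not affect our bound, so from now on $k=|C|$.

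- A vertex outside $C$ is **thin** if it has at most one neighbour above it and at most one below it. This includes isolated vertices.
- Every other vertex outside $C$ is a **fork**.
- The forks and the vertices of $C$ are **wide**.

All neighbours of a thin vertex or a fork lie in $C$. An edge $e=uv$ **passes** a vertex $w$ if $\gamma(w)$ lies strictly between $\gamma(u)$ and $\gamma(v)$. The *length* of $e$ is $|e|=|\gamma(u)-\gamma(v)|$, so $1\le |e|<n$.

A **placement** assigns to each vertex $v$ an interval $I_v=[\ell_v,r_v]$, with $\ell_v=r_v$ if $v$ is thin. It assigns to each edge $e=uv$ a coordinate $x_e\in I_u\cap I_v$. Think of $v$ as a horizontal bar at height $\gamma(v)$, and of $e$ as a vertical segment joining two bars. To *fit* a wide vertex means to give it the smallest interval that contains the coordinates of its edges.

A **layout** is a placement with the following two properties.

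- **(L1)** Distinct vertices $u,v$ of the same level satisfy $r_u<\ell_v$ or $r_v<\ell_u$, the former if $u\prec v$.
- **(L2)** If $e$ passes $w$, then $x_e\notin[\ell_w,r_w]$.

**Lemma 1.** *A drawing exists if and only if a layout exists. A layout can be turned into a drawing in linear time.*

*Proof.* Take a drawing and straighten every edge between each two consecutive levels. The order on each level is unchanged, so no crossing arises. Widen each wide vertex to a very short horizontal segment. Let its edges end at distinct points of this segment, keeping the order of the edges from below and the order of the edges from above.

Apart from these short segments, the picture now consists of pairwise disjoint $y$-monotone curves, which we call *strands*. A strand is either an edge between two wide vertices, or a thin vertex together with its zero, one or two edges.

We give the strands real numbers that increase from left to right along every horizontal line. Process the strands in order of the height of their lowest point. When strand $s$ is processed, every earlier strand that shares a horizontal line with $s$ meets the line through the lowest point of $s$. Along this line the existing numbers increase, so we can choose a number for $s$ that fits in. Disjoint monotone curves never swap sides, so this number fits on all other lines too.

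Let $x_e$ be the number of the strand containing $e$. Let $I_v$ be the smallest interval containing the numbers of the strands at $v$. A thin vertex has exactly one strand, so this is a placement. The strands at a vertex are consecutive along its level, which gives (L1) and (L2).

Conversely, take a layout. Put each vertex $v$ at $(\ell_v,\gamma(v))$. Draw each edge $e$ as the polyline that joins its ends through the points $(x_e,i)$ on all levels $i$ strictly between them. This polyline has at most two bends. By (L1) and (L2), the vertices are distinct, they respect $\prec$, and no edge runs through a vertex.

It remains to consider distinct edges $e,f$ that both span the gap between levels $i$ and $i+1$. If $x_e=x_f$, then their lower ends have the same level by (L2), and hence coincide by (L1). The same holds for their upper ends, which is impossible in a simple graph.

So assume $x_e<x_f$. By (L1) and (L2), on each of the levels $i$ and $i+1$ the edge $e$ is drawn strictly to the left of $f$, unless they have a common end there. Hence they do not cross in this gap. ∎

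## 3. Rounding a layout

Let $W=8k+4$, and call the integers $0,\dots,W$ *columns*. A **sketch** is a placement in which all coordinates are columns, every wide vertex $v$ has $\ell_v<r_v$, and the following hold.

- **(S1)** Distinct vertices $u,v$ of the same level satisfy $r_u\le\ell_v$ or $r_v\le\ell_u$, the former if $u\prec v$.
- **(S2)** If $e$ passes $w$, then $x_e$ is not in the open interval $(\ell_w,r_w)$.
- **(S3)** Let $e$ be an edge at $v$. If $v\in C$, then $\ell_v<x_e<r_v$. If $v$ is a fork, then $x_e$ is even if $e$ goes up from $v$, and odd if $e$ goes down from $v$.

Thus a sketch allows bars to touch, edges to overlap, and edges to graze the ends of bars.

The parity rule excludes the following obstruction. Suppose two forks have their right ends in the same column, and each has an edge in this column that passes the other fork. No small perturbation can put each of these edges to the right of the other fork.

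**Lemma 2.** *If a layout exists, then a sketch exists.*

*Proof.* Take a layout and fit all forks. Slightly lengthen the interval of every vertex of $C$ at both ends, so that no new end is the coordinate of an edge or a thin vertex. This is still a layout.

The intervals of $C$ have $p\le 2k$ distinct end coordinates. Apply an increasing bijection of the $x$-axis so that these become $4,8,\dots,4p$ and all coordinates lie in $(0,4p+4)$.

Call the multiples of $4$ *walls*, and call the open intervals between consecutive walls *strips*. Every edge, every thin vertex and every end of a fork's interval lies in a strip. The interval of a vertex of $C$ contains every strip that it meets.

We claim that **every fork $v$ has edges in two different strips.** Indeed, $v$ has two edges $vc$ and $vc'$ that go in the same direction, say with $|vc|\le|vc'|$. If they were in the same strip, then $x_{vc'}\in I_c$. This contradicts (L1) if the two lengths are equal, and (L2) otherwise. It follows that whenever a fork has an edge in a strip, its interval contains a wall of that strip.

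*The rounding.* In each strip $(a,a+4)$, do the following.

- Move each edge that goes down from a fork $v$ to $a+1$ if $a\in I_v$, or to $a+3$ if $a+4\in I_v$. If both apply, choose either.
- Move all other edges and all thin vertices to $a+2$.

Then fit the forks again, leaving the intervals of $C$ unchanged. Primes denote the new coordinates.

Nothing leaves its strip. Hence the result is a placement in which wide vertices have intervals of positive length, and (S3) holds. Also, two coordinates that are not in a common strip keep their order.

If the interval of a fork has its right end in $(a,a+4)$, then it does not contain $a+4$, so none of the fork's edges goes to $a+3$. Left ends are symmetric, and thin vertices go to $a+2$. Therefore every vertex $v$ satisfies
$$
r_v\in(a,a+4)\ \Rightarrow\ r'_v\le a+2,
\qquad
\ell_v\in(a,a+4)\ \Rightarrow\ \ell'_v\ge a+2. \tag{1}
$$

*Proof of (S1).* Suppose $r_u<\ell_v$. If these two coordinates are in a common strip, then $r'_u\le\ell'_v$ by (1). Otherwise they keep their order.

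*Proof of (S2).* Let $e$ pass $w$. There is nothing to prove if $w$ is thin, so let $w$ be wide. By left-right symmetry, assume $r_w<x_e$. Suppose for a contradiction that $x'_e<r'_w$.

Then $r_w$ and $x_e$ lie in a common strip $(a,a+4)$, so $w$ is a fork. By (1), we have $x'_e=a+1$ and $r'_w=a+2$. By the rounding rule,

- $e$ goes down from a fork $v$ with $a\in I_v$, and
- some edge $f$ in this strip goes up from $w$ to a vertex $c\in C$.

Since $a<x_f\le r_w<x_e$, we have $x_f\in I_v$. Since $I_c$ contains the strip, we have $x_e\in I_c$. Both $v$ and $c$ are above $w$. If $c$ is higher than $v$, then $f$ passes $v$, contrary to (L2). If $c$ is lower than $v$, then $e$ passes $c$, contrary to (L2). If they have the same level, then (L1) fails. ∎

## 4. Undoing the rounding

We separate the objects that share a column. The ends of the forks retreat slightly, with shorter edges retreating further, so that the forks nest.

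**Lemma 3.** *Every sketch can be turned into a layout in $O(N)$ steps.*

*Proof.* Let $\eta=1/(3n)$. List the thin vertices as $v_1,v_2,\dots$ in an order that extends $\prec$. Make the following moves.

- Move each thin vertex $v_i$, together with its edges, to the right by $i\eta/n$. This amount lies in $(0,\eta]$.
- For each fork $v$ and each edge $e$ at $v$ with $x_e\in\{\ell_v,r_v\}$, move $e$ into the interior of $I_v$ by $1/(3|e|)$. This amount lies in $(\eta,1/3]$.

An edge has at most one end outside $C$, so no edge is moved twice. Now fit all wide vertices. The result is a placement, whose coordinates we again denote by primes.

No move exceeds $1/3$, so edges and thin vertices from different columns keep their order. Moreover,
$$
\ell_v+\eta<\ell'_v\le r'_v<r_v-\eta\qquad\text{for every wide vertex }v. \tag{2}
$$
To see this, consider an edge at $v$. If it was in the interior of $I_v$, it stays at distance at least $2/3$ from both ends. If it was at an end of $I_v$, then $v$ is a fork by (S3), and the edge has moved inwards by an amount in $(\eta,1/3]$.

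*Proof of (L1).* If at least one of the two vertices is wide, then (L1) follows from (S1) and (2), because thin vertices move by at most $\eta$. Two thin vertices from different columns keep their order. Two thin vertices from the same column become ordered by their indices, which respects $\prec$.

*Proof of (L2).* Let $e$ pass $w$. If $w$ is thin, then $e$ and $w$ either were in different columns or have been displaced by different amounts. So they do not coincide now.

Let $w$ be wide. By (S2), we have $x_e\ge r_w$ or $x_e\le\ell_w$. We treat the first case; the same argument works for the second with left and right exchanged.

We must show that $x'_f<x'_e$ for every edge $f$ at $w$. This is clear if $x_f<x_e$. Otherwise $x_f=x_e=r_w$. Then $w$ is a fork by (S3), and $f$ has moved left by $1/(3|f|)>\eta$. It suffices to show that $e$ has moved by less. This is clear unless one end of $e$ is a fork $v$.

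In that case the parity rule shows that $e$ and $f$ leave their forks in the same direction, say downwards. Write $e=vc$ and $f=wd$, where $c,d\in C$. Since $e$ passes $w$, the vertex $v$ is above $w$, and both $c$ and $d$ are below $w$.

By (S3), the common column of $e$ and $f$ lies in the interiors of both $I_c$ and $I_d$. If $c$ and $d$ had different levels, the edge to the lower one would pass the higher one, contrary to (S2). So they have the same level. Hence $|e|>|f|$, and $e$ has moved by at most $1/(3|e|)<1/(3|f|)$. ∎

## 5. Finding a sketch

**Lemma 4.** *In $2^{O(k\log k)}\cdot N$ steps one can find a sketch or determine that none exists.*

*Proof.* By *choosing intervals* we mean giving each thin vertex a column and each wide vertex an interval between two distinct columns. No condition on a sketch involves two edges. So once the intervals are chosen, each edge can select its column independently. We first express this selection in terms of a small amount of information per level.

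*Views.* Suppose intervals satisfying (S1) have been chosen. Say that $w$ *blocks* column $j$ if $\ell_w<j<r_w$. On each level, at most one vertex blocks a given column.

For $0\le i\le h$, look down along column $j$ from height $i+\frac12$. Let $D_i(j)$ be the first vertex that blocks $j$, provided that it exists and belongs to $C$. Otherwise let $D_i(j)=\bot$. Define $U_i(j)$ in the same way, looking up.

These *views* are uniquely determined by $D_0\equiv\bot$, $U_h\equiv\bot$ and the following rule for $1\le i\le h$.

- **(V$_i$)** For each column $j$: if no vertex of level $i$ blocks $j$, then $D_i(j)=D_{i-1}(j)$ and $U_{i-1}(j)=U_i(j)$. If a vertex $w$ of level $i$ blocks $j$, then $D_i(j)$ and $U_{i-1}(j)$ both equal $w$ if $w\in C$, and both equal $\bot$ otherwise.

Consider an edge $vc$ with $v$ on level $i$ and $c\in C$ below it. The equation $D_{i-1}(j)=c$ says exactly that $c$ blocks $j$ and that no vertex passed by the edge does. In other words, putting the edge in column $j$ satisfies (S2), and it satisfies (S3) at the end $c$. The same holds for $U_i(j)=c$ when $c$ is above $v$.

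Every edge has an end in $C$. Hence the intervals extend to a sketch if and only if the following holds for all $i$.

- **(E$_i$)** For each vertex $v$ of level $i$ and each neighbour $c\in C$ of $v$, there is a column $j\in I_v$ that (S3) permits for the edge $vc$ at the end $v$, such that $D_{i-1}(j)=c$ if $c$ is below $v$, and $U_i(j)=c$ if $c$ is above $v$.

*A layered digraph.* Form a digraph with layers $0,\dots,h$. The nodes of layer $i$ are all pairs $(D_i,U_i)$ of maps from the columns to $C\cup\{\bot\}$. In layer $0$ we require $D_0\equiv\bot$, and in layer $h$ we require $U_h\equiv\bot$.

Add an arc from $(D_{i-1},U_{i-1})$ to $(D_i,U_i)$ if intervals can be chosen for the vertices of level $i$ so that (S1) holds on that level, and (V$_i$) and (E$_i$) hold.

The views of a sketch form a path from layer $0$ to layer $h$. Conversely, given such a path, take on each level the intervals that witness its arc. By the rules (V$_i$), the maps on the path are the true views of these intervals. The conditions (E$_i$) then supply columns for all edges, giving a sketch. It therefore suffices to build the digraph and search for a path.

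*Testing an arc.* By (S1), a level can hold at most $W$ wide vertices. If level $i$ has more, there is no arc. Otherwise, try all of the at most $(W+1)^{2W}$ choices of intervals for its wide vertices. For each choice, check (S1) and (E$_i$) for the wide vertices. Check (V$_i$) as well; it does not depend on the thin vertices, since they block nothing.

For each thin vertex $v$ of level $i$, compute the set $A_v$ of columns at which $v$ satisfies its part of (E$_i$) and satisfies (S1) with every wide vertex. It remains to choose columns $j_v\in A_v$ such that $j_u\le j_v$ for all thin vertices $u\prec v$.

Process the thin vertices in an order that extends $\prec$. Give each vertex $v$ the smallest column of $A_v$ that is at least the column of each of its thin predecessors. If any valid choice exists, then by induction each greedy column exists and is at most the corresponding column of that choice. So the greedy procedure succeeds exactly when a valid choice exists.

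*Running time.* Let $N_i$ count the vertices, edge ends and constraints on level $i$, so that $\sum_i N_i\le 2N$. For level $i$ there are at most $(k+1)^{4(W+1)}$ potential arcs. Each is tested in $(W+1)^{2W}\cdot O(W^2N_i)$ steps. Since $W=8k+4$, the total is $2^{O(k\log k)}\cdot N$. This bound also covers finding a path and reading off the sketch. ∎

**Proof of the Theorem.** Sort the levels, compute $C$ greedily, and run the algorithm of Lemma 4. If there is no sketch, then by Lemmas 1 and 2 there is no drawing. Otherwise, Lemmas 3 and 1 turn the sketch into a drawing in $O(N)$ further steps. ∎
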